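\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sH}{\mathfrak H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Levine--Weinberger inequality and finite symmetry]
{The Levine--Weinberger inequality for three-dimensional domains with a finite rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

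\section{Introduction}

Let $\Omega$ be a nonempty bounded open subset of $\R^d$, and let
\[
0<\lambda_1\le\lambda_2\le\dots,\qquad 0=\mu_1\le\mu_2\le\dots
\]
be the eigenvalues of the Dirichlet and of the Neumann Laplacian in $\Omega$. We assume nothing about the boundary, so the numbers $\mu_k$ are understood as min-max values. The inequality
\begin{equation}\label{LW}
\mu_{k+d}\le\lambda_k\qquad(k\ge1)
\end{equation}
was obtained for convex domains by L.E.~Payne \cite{Pay} ($d=2$) and by H.A.~Levine and H.F.~Weinberger \cite{LW} (any $d$). It is conjectured to hold without convexity, see \cite[Conjecture 3.2.42]{LMP}.

For general domains one has $\mu_{k+1}\le\lambda_k$, by the results of L.~Friedlander \cite{Fr} and N.~Filonov \cite{Fil04}. J.~Rohleder \cite{Ro1}, \cite{Ro2} proved \eqref{LW} for simply connected planar domains. The planar case $k=1$ is the subject of \cite{TZ}, \cite{Fil26b}, and large dimensions are studied in \cite{Fil26a}. For non-convex domains in $\R^3$ the general bound recorded in the literature is still that of Friedlander and Filonov (see the introduction of \cite{Ro2}).

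Here we consider \eqref{LW} for a set $\Omega\subset\R^3$ having an \emph{axis of order $n$}, that is, invariant under the rotation through $2\pi/n$ about some line. No curvature, smoothness or topological condition is imposed. The eigenfunctions then fall into $n$ symmetry classes, labelled by $j\in\Z_n$.

\begin{definition}\label{D:exc}
An index $k$ is called exceptional for $\Omega\subset\R^3$ if
\[
\lambda_k<\lambda_{k+1}\quad\text{and}\quad\mu_{k+3}>\lambda_k.
\]
\end{definition}

If \eqref{LW} fails at an index $k$, then $k$ or $k+1$ is exceptional (Corollary~\ref{C:last}). So the conjecture asserts that there are no exceptional indices. Our main result is the following.

\begin{theorem}\label{T:main}
Let a bounded open set $\Omega\subset\R^3$ have an axis of order $n\ge3$.
\begin{itemize}
\item[(i)] If $k$ is exceptional, then all classes $j$ with $2j\ne0$ in $\Z_n$ contain the same number of the eigenvalues $\lambda_1,\dots,\lambda_k$, and no other class contains more.
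\item[(ii)] For every $K\ge1$ the number of exceptional indices $k\le K$ is less than $2K/n$ if $n$ is odd, and less than $3K/n$ if $n$ is even.
\end{itemize}
\end{theorem}

The bound in (ii) is not asymptotic and does not depend on $\Omega$. We stress that the theorem is a partial result. It does not settle the conjecture, even for the sets considered here, because the distribution described in (i) is not excluded (see Remark~\ref{R:limit}).

The paper is organized as follows. Section~\ref{S:classes} contains elementary facts on the symmetry classes.

In Section~\ref{S:transfer} we attach to the Neumann problem in one class a contraction $C$ and a holomorphic operator function $\Theta(z)$. If the Dirichlet and the Neumann problem have equally many eigenvalues up to a given level in this class, then $\Theta(z)$ gives rise to a square matrix function. We count the zeros of its determinant in the unit disc.

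In Section~\ref{S:neighbours} this count is used to compare neighbouring classes. The outcome is the inequality
\begin{equation}\label{inter}
\mu^{(j)}_{i+1}\le\max\bigl\{\lambda^{(j)}_{i},\,\lambda^{(j\pm1)}_{i+1}\bigr\}\qquad(i\ge0,\ j\in\Z_n),
\end{equation}
which holds for either sign and has no exceptional indices (Theorem~\ref{T:index} and Corollary~\ref{C:inter}). Here the superscript indicates the class, and $\lambda_0^{(j)}=0$.

Theorem~\ref{T:main} is proved in Section~\ref{S:LW}. There we also treat sets invariant under the rotation group $G$ of the tetrahedron or of the icosahedron. For them an index $k$ cannot be exceptional if more than $k/|G|$ of the first $k$ Dirichlet eigenfunctions are $G$-invariant. In particular, icosahedral symmetry implies \eqref{LW} for all $k\le58$.

Section~\ref{S:plane} gives the analogue of \eqref{inter} for planar sets with a line of symmetry.

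We use the following notation:
\begin{itemize}
\item $A_D$, $A_N$ -- the self-adjoint operators in $L^2(\Omega)$ defined by the form $\|\nabla u\|^2$ on $H_0^1(\Omega)$ and on $H^1(\Omega)$, respectively; all spaces are complex;
\item $p=(p_1,p_2,p_3)=-i\nabla$ and $p_\pm=p_1\pm ip_2$;
\item $\wh f$ -- the unitary Fourier transform of the extension of $f\in L^2(\Omega)$ by zero; it is an entire function, and $\wh{pu}(\xi)=\xi\,\wh u(\xi)$ for $u\in H_0^1(\Omega)$;
\item $\xi=(\xi',t)\in\R^2\times\R$ -- the Fourier variable, and $\rho=|\xi'|$;
\item $\mathbf H^2(X)$ -- the Hardy space of series $\sum_{l\ge0}x_lz^l$ with coefficients in a Hilbert space $X$ and $\sum\|x_l\|^2<\infty$.
\end{itemize}

\section{Symmetry classes and counting functions}\label{S:classes}

In Sections~\ref{S:classes}--\ref{S:neighbours} the set $\Omega\subset\R^3$ is invariant under the rotation $R$ through the angle $2\pi/n$ about the $x_3$-axis, where $n\ge2$.

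\begin{definition}
The class $j\in\Z_n$ is the subspace
\[
\sH_j=\{f\in L^2(\Omega):\ f(Rx)=e^{2\pi ij/n}f(x)\}.
\]
\end{definition}

The space $L^2(\Omega)$ is the orthogonal sum of the classes, and each class reduces $A_D$ and $A_N$. By the chain rule,
\begin{equation}\label{shift}
u\in\sH_j\cap H^1(\Omega)\quad\Longrightarrow\quad p_3u\in\sH_j,\quad p_\pm u\in\sH_{j\pm1}.
\end{equation}
Denote by $\lambda^{(j)}_i$ and $\mu^{(j)}_i$ $(i\ge1)$ the min-max values of the parts of $A_D$ and $A_N$ in $\sH_j$. For $\lambda>0$ put
\[
\cD_j(\lambda)=\#\{i\ge1:\lambda_i^{(j)}\le\lambda\},\qquad
\cN_j(\lambda)=\#\{i\ge1:\mu_i^{(j)}\le\lambda\}.
\]
The sums $\cD(\lambda)=\sum_j\cD_j(\lambda)$ and $\cN(\lambda)=\sum_j\cN_j(\lambda)$ count the values $\lambda_k\le\lambda$ and $\mu_k\le\lambda$.

The number $\cN_j(\lambda)$ may be infinite. If it is finite, it equals the dimension of the spectral subspace of $A_N$ in $\sH_j$ for the interval $[0,\lambda]$. In that case the lower bound of $A_N$ on the orthogonal complement of this subspace in $\sH_j$ is strictly greater than $\lambda$.

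\begin{proposition}\label{P:elem}
For every $\lambda>0$:
\begin{itemize}
\item[(i)] $\cD_j(\lambda)=\cD_{-j}(\lambda)$ and $\cN_j(\lambda)=\cN_{-j}(\lambda)$;
\item[(ii)] $\cN_j(\lambda)\ge\cD_j(\lambda)$;
\item[(iii)] $\cN_0(\lambda)\ge\cD_0(\lambda)+1$;
\item[(iv)] $\cD_0(\lambda)\ge1$ if $\lambda\ge\lambda_1$.
\end{itemize}
\end{proposition}

\begin{proof}
Complex conjugation gives (i), and the inclusion $H_0^1(\Omega)\subset H^1(\Omega)$ gives (ii).

Statement (iii) is obtained by Filonov's argument \cite{Fil04}. Let
\[
q(u,v)=(\nabla u,\nabla v)-\lambda(u,v),\qquad e(x)=\exp(i\sqrt\lambda\,x_3).
\]
Then $e\in\sH_0$, $q(e,e)=0$, and $q(u,e)=0$ for all $u\in H^1_0(\Omega)$. Moreover, $e\notin H_0^1(\Omega)$, for otherwise $1=\bar e e\in H_0^1(\Omega)$, contrary to the Poincar\'e inequality. Hence $e$ and the Dirichlet eigenfunctions of class $0$ with eigenvalues at most $\lambda$ span a space of dimension $\cD_0(\lambda)+1$ on which $q\le0$.

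Finally, $A_D$ has a nonnegative eigenfunction with the eigenvalue $\lambda_1$. Its average over the rotations is a nonzero invariant eigenfunction, and (iv) follows.
\end{proof}

\begin{corollary}\label{C:last}
Let $\mu_{k+3}>\lambda_k$ and $k'=\cD(\lambda_k)$. Then $k'\in\{k,k+1\}$, the index $k'$ is exceptional, and $\cN(\lambda_k)\le\cD(\lambda_k)+2$.
\end{corollary}

\begin{proof}
We have $k\le k'$, and $k'+1\le\cN(\lambda_k)\le k+2$ by Proposition~\ref{P:elem}. Besides, $\lambda_k=\lambda_{k'}<\lambda_{k'+1}$ and $\mu_{k'+3}\ge\mu_{k+3}>\lambda_{k'}$.
\end{proof}

\begin{remark}
For a smooth domain and $\lambda\notin\sigma(A_D)$, Friedlander \cite{Fr} identified the difference $\cN(\lambda)-\cD(\lambda)$ with the number of nonpositive eigenvalues of the Dirichlet-to-Neumann map, which is, up to sign, the Weyl function of the Laplacian. In these terms the equality $\cN_j(\lambda)=\cD_j(\lambda)$, studied below, says that this map is positive on the class $j$. We work with the counting functions, since this needs no boundary traces.
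\end{remark}

\section{A transfer function of the Neumann problem}\label{S:transfer}

Fix a class $j$ and a level $\lambda>0$ with $\cN_j(\lambda)<\infty$. After a dilation of $\Omega$ we may assume that $\lambda=1$. Let $E$ and $F$ be the spectral subspaces of $A_D$ and $A_N$ in $\sH_j$ for the interval $[0,1]$, and let $P$ be the orthogonal projection of $\sH_j$ onto $F$. Then
\begin{equation}\label{neg}
\int_{\R^3}(|\xi|^2-1)|\wh u|^2\,d\xi=\|\nabla u\|^2-\|u\|^2\le0\qquad(u\in E).
\end{equation}

There is $\gamma\in(0,1)$ such that $A_N\ge\gamma^{-2}$ on $\sH_j\ominus F$. Using the inverse of $A_N$ on this subspace, define
\begin{equation}\label{T}
Th=p\,A_N^{-1}(I-P)h\in L^2(\Omega)^3,\qquad Ch=p_3A_N^{-1}(I-P)h\qquad(h\in\sH_j).
\end{equation}
Thus $Ch$ is the third component of $Th$. By \eqref{shift}, the operator $C$ acts in $\sH_j$.

\begin{lemma}\label{L:T}
One has $\|C\|\le\|T\|\le\gamma$. If $Ph=0$, then
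\begin{equation}\label{div}
\xi\cdot\wh{Th}(\xi)=\wh h(\xi)\qquad(\xi\in\R^3).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=A_N^{-1}(I-P)h$. Then $\|Th\|^2=(A_Nf,f)\le\gamma^2\|h\|^2$. If $Ph=0$, then $(pf,p\varphi)=(h,\varphi)$ for every $\varphi\in H^1(\Omega)$. The choice $\varphi(x)=e^{i\xi\cdot x}$ gives \eqref{div}.
\end{proof}

\begin{definition}
The transfer function of the Neumann problem in the class $j$ is the operator function
\[
\Theta(z)=P(I-zC)^{-1}:\ \sH_j\to F\qquad(|z|<1/\gamma).
\]
\end{definition}

Functions of this form are familiar from the model theory of contractions \cite{SNF}. None of that theory is needed below.

\begin{proposition}\label{P:inj}
For every $z$ with $|z|\le1$ the operator
\[
\Phi(z)=\Theta(z)(I-\bar zp_3):\ E\to F
\]
is injective.
\end{proposition}

\begin{proof}
Let $u\in E$ and $\Phi(z)u=0$. Put $h=(I-zC)^{-1}(I-\bar zp_3)u$ and $V=Th$. Then $Ph=0$ and
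\[
\wh h-z\wh V_3=(1-\bar zt)\wh u .
\]
For almost every $\xi$ we can define
\[
v=\frac{1-\bar zt}{1-zt}\,\wh u .
\]
Then $|v|=|\wh u|$ and $\wh h-v=z(\wh V_3-tv)$. Consequently,
\[
|\wh h-v|^2\le|\wh V-\xi v|^2 .
\]
By \eqref{div} the mixed terms on the two sides coincide. Therefore
\[
|\wh h|^2-|\wh V|^2\le(|\xi|^2-1)|\wh u|^2 .
\]
Integrating and using \eqref{neg}, we get $(1-\gamma^2)\|h\|^2\le0$. Thus $h=0$ and $(1-\bar zt)\wh u=0$, whence $u=0$.
\end{proof}

Consider now the operator function
\begin{equation}\label{W}
W(z)=\Theta(z)(p_3-z):\ E\to F,
\end{equation}
which is holomorphic in a neighbourhood of the closed unit disc.

\begin{proposition}\label{P:codim}
Let $\dim E=\dim F=m$. Then the subspace $W\mathbf H^2(E)$ has codimension $m$ in $\mathbf H^2(F)$.
\end{proposition}

\begin{proof}
The case $m=0$ is trivial. Let $m\ge1$ and fix bases in $E$ and $F$. By Proposition~\ref{P:inj}, the continuous function $\det\Phi(z)$ does not vanish in the closed disc. Hence its winding number along the unit circle is zero. On the circle $W(z)=-z\Phi(z)$. By the argument principle, $\det W(z)$ has exactly $m$ zeros in the open disc, counted with multiplicity, and it has none on the circle.

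Let $z_0$ be one of these zeros. After a change of basis in $E$ the first column of $W(z_0)$ vanishes. Then
\[
W(z)=W_1(z)\diag(z-z_0,1,\dots,1)
\]
with $W_1$ holomorphic near the closed disc. Repeating this step $m$ times, we write $W$ as a product of $m$ such diagonal factors, of constant invertible matrices, and of a holomorphic matrix function invertible in the closed disc. Multiplication by a diagonal factor is injective in $\mathbf H^2(\C^m)$ and has a range of codimension one. The other factors define isomorphisms. Since codimensions add under composition of injective maps, the statement follows.
\end{proof}

\begin{remark}
The second half of the proof is an elementary case of the Gohberg--Kre\u{\i}n index formula \cite{GK}.
\end{remark}

\section{Comparison of neighbouring classes}\label{S:neighbours}

We begin with a pointwise inequality.

\begin{lemma}\label{L:step}
Let $\xi=(\xi',t)\in\R^3$ with $\rho=|\xi'|>0$. Let $w,w_*,u\in\C$ and $X\in\C^2$ satisfy $\xi'\cdot X=w-tw_*$. Then
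\begin{equation}\label{step}
|X|^2+|w_*+u|^2-|w+tu|^2\ge(1-|\xi|^2)\left(\frac{|w|^2-|w_*|^2}{\rho^2}+|u|^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $b=w_*-tw$ and $\delta=|w|^2-|w_*|^2$. By the Cauchy--Schwarz inequality,
\[
\rho^2|X|^2\ge|w-tw_*|^2=|b|^2+(1-t^2)\delta .
\]
Further,
\[
|w_*+u|^2-|w+tu|^2=-\delta+(1-t^2)|u|^2+2\Re(b\bar u).
\]
Hence the left-hand side of \eqref{step} is at least
\[
\left|\frac b\rho+\rho u\right|^2+(1-t^2-\rho^2)\left(\frac{\delta}{\rho^2}+|u|^2\right).
\]
It remains to drop the first term.
\end{proof}

\begin{theorem}\label{T:index}
Let a bounded open set $\Omega\subset\R^3$ have an axis of order $n\ge2$, and let $\lambda>0$, $j\in\Z_n$. If $\cN_j(\lambda)=\cD_j(\lambda)$, then
\[
\cD_{j-1}(\lambda)\le\cD_j(\lambda)\quad\text{and}\quad\cD_{j+1}(\lambda)\le\cD_j(\lambda).
\]
\end{theorem}

\begin{proof}
We take $\lambda=1$ and use the notation of Section~\ref{S:transfer}, with $m=\dim E=\dim F$. We prove the first inequality. For the second one, replace $j-1$ by $j+1$ and $p_+$ by $p_-$.

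Let $E'$ be the spectral subspace of $A_D$ in $\sH_{j-1}$ for $[0,1]$. Its elements also satisfy the inequality \eqref{neg}. Suppose that $\dim E'>m$.

{\it Step 1.} By \eqref{shift}, the formula $g\mapsto\Theta(\cdot)p_+g$ defines a linear map from $E'$ to $\mathbf H^2(F)$. By Proposition~\ref{P:codim}, it sends some $g\ne0$ into $W\mathbf H^2(E)$. So there is $u(z)=\sum_{l\ge0}u_lz^l\in\mathbf H^2(E)$ such that
\begin{equation}\label{kernel}
\Theta(z)\bigl[p_+g+(p_3-z)u(z)\bigr]=0\qquad(|z|<1).
\end{equation}
Put
\begin{equation}\label{h}
h(z)=\sum_{l\ge0}h_lz^l=(I-zC)^{-1}\bigl[p_+g+(p_3-z)u(z)\bigr].
\end{equation}
Since $E$ is finite-dimensional, $\sum\|u_l\|_{H^1}^2<\infty$. Together with $\|C\|<1$ this gives $\sum\|h_l\|^2<\infty$. By \eqref{kernel}, $Ph_l=0$ for all $l$.

Write $Th_l=(X_l,Y_l)$, where $X_l\in L^2(\Omega)^2$ and $Y_l=Ch_l$, and put $w_l=h_l-p_3u_l$. Applying $I-zC$ to \eqref{h} and comparing the coefficients, we find
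\begin{equation}\label{rec}
w_0=p_+g,\qquad h_l=w_l+p_3u_l,\qquad Y_l=w_{l+1}+u_l\qquad(l\ge0).
\end{equation}
From \eqref{div} and \eqref{rec} it follows that
\begin{equation}\label{rec2}
\xi'\cdot\wh X_l=\wh h_l-t\wh Y_l=\wh w_l-t\wh w_{l+1}.
\end{equation}

{\it Step 2.} Since $\sum\|w_l\|^2<\infty$, we have $\wh w_l(\xi)\to0$ for almost every $\xi$. Also $|\wh w_0|=\rho|\wh g|$. In view of \eqref{rec2}, Lemma~\ref{L:step} applies with
\[
w=\wh w_l(\xi),\quad w_*=\wh w_{l+1}(\xi),\quad u=\wh u_l(\xi),\quad X=\wh X_l(\xi).
\]
When we sum over $l$, the terms $|\wh w_l|^2-|\wh w_{l+1}|^2$ telescope. Thus almost everywhere
\[
\sum_{l\ge0}\bigl(|\wh X_l|^2+|\wh Y_l|^2-|\wh h_l|^2\bigr)\ge(1-|\xi|^2)\Bigl(|\wh g|^2+\sum_{l\ge0}|\wh u_l|^2\Bigr).
\]
Both series converge absolutely in $L^1(\R^3)$. The integral of the right-hand side is nonnegative by \eqref{neg}. The integral of the left-hand side is at most $-(1-\gamma^2)\sum\|h_l\|^2$ by Lemma~\ref{L:T}. Hence $h_l=0$ for all $l$.

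{\it Step 3.} Now $X_l=0$ for all $l$, and \eqref{rec2} gives $\wh w_0=t^l\wh w_l$. Letting $l\to\infty$, we see that $\wh w_0$, and with it $\wh g$, vanishes almost everywhere in the layer $|t|<1$. Since $\wh g$ is entire, $g=0$. This contradicts the choice of $g$.
\end{proof}

\begin{corollary}\label{C:inter}
Inequality \eqref{inter} holds for all $i\ge0$, all $j\in\Z_n$ and either sign.
\end{corollary}

\begin{proof}
Let $\lambda$ be the right-hand side of \eqref{inter}. Then $\cD_j(\lambda)\ge i$ and $\cD_{j\pm1}(\lambda)\ge i+1$. If $\cN_j(\lambda)\le i$, then $\cN_j(\lambda)=\cD_j(\lambda)=i$, which contradicts Theorem~\ref{T:index}.
\end{proof}

Combining Theorem~\ref{T:index} with Proposition~\ref{P:elem}\,(ii),\,(iii), we obtain a refinement of Friedlander's inequality.

\begin{corollary}\label{C:count}
For every $\lambda>0$,
\[
\cN(\lambda)\ge\cD(\lambda)+1+\#\bigl\{j\in\Z_n\setminus\{0\}:\ \cD_j(\lambda)<\max\{\cD_{j-1}(\lambda),\cD_{j+1}(\lambda)\}\bigr\}.
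\]
\end{corollary}

\begin{remark}
The idea of comparing the two problems by means of derivatives of Dirichlet eigenfunctions goes back to \cite{Pay} and \cite{LW}. There the derivatives serve as trial functions for the Neumann form, and a curvature assumption controls the boundary terms. In the proof above $p_+g$ and $p_3u_l$ enter only as elements of $L^2(\Omega)$, and no boundary term arises.
\end{remark}

\section{The Levine--Weinberger inequality}\label{S:LW}

\subsection{One axis of symmetry}

\begin{proposition}\label{P:equi}
Let $\Omega$ have an axis of order $n\ge3$, and let $\cN(\lambda)\le\cD(\lambda)+2$. Put $a=\cD_1(\lambda)$. Then
\[
\cD_j(\lambda)=a\quad\text{if }2j\ne0\text{ in }\Z_n,\qquad
\cD_j(\lambda)\le a\quad\text{if }2j=0\text{ in }\Z_n .
\]
\end{proposition}

\begin{proof}
The integers $m_j=\cN_j(\lambda)-\cD_j(\lambda)$ are nonnegative, and their sum is at most $2$. By Proposition~\ref{P:elem}, $m_0\ge1$ and $m_j=m_{-j}$. Hence $m_j=0$ whenever $j\ne-j$. Theorem~\ref{T:index} now gives
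\[
\cD_j(\lambda)\ge\cD_{j\pm1}(\lambda)\qquad(0<j<n/2).
\]
So $\cD_j(\lambda)$ is constant in the range $0<j<n/2$, and it is not larger at $j=0$ or, for even $n$, at $j=n/2$. The remaining classes are covered by Proposition~\ref{P:elem}\,(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $k$ is exceptional, then $\cD(\lambda_k)=k$ and $\cN(\lambda_k)\le k+2$. So (i) is contained in Proposition~\ref{P:equi}.

To prove (ii), let $s$ be the number of solutions of $2j=0$ in $\Z_n$. Thus $s=1$ for odd $n$, $s=2$ for even $n$, and $n>s+1$. For an exceptional $k$ put
\[
a(k)=\cD_1(\lambda_k),\qquad b(k)=\sum_{2j=0}\cD_j(\lambda_k).
\]
By (i) and Proposition~\ref{P:elem}\,(iv),
\begin{equation}\label{ab}
k=(n-s)a(k)+b(k),\qquad 1\le b(k)\le s\,a(k).
\end{equation}
Both $a(k)$ and $b(k)$ are nondecreasing, and together they determine $k$. So the integer $a(k)+b(k)\ge2$ is strictly increasing along the exceptional indices. On the other hand, \eqref{ab} yields
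\[
(s+1)k-n\bigl(a(k)+b(k)\bigr)=(n-s-1)\bigl(s\,a(k)-b(k)\bigr)\ge0 .
\]
Hence, if $k$ is the $r$-th exceptional index, then
\[
r+1\le a(k)+b(k)\le\frac{(s+1)k}{n}.
\]
This proves (ii).
\end{proof}

\begin{corollary}\label{C:low}
Let $\Omega$ have an axis of order $n\ge3$ and lie within the distance $r_0$ of this axis. Put $\nu=\lfloor(n-1)/2\rfloor$. Then $\mu_{k+3}\le\lambda_k$ in each of the following cases:
\begin{itemize}
\item[(a)] $k<2\nu$;
\item[(b)] $\lambda_k<\lambda_1^{(\nu)}$, and in particular $\lambda_k<\nu^2/r_0^2$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $\mu_{k+3}>\lambda_k$, and let $k'$ be as in Corollary~\ref{C:last}. Since $n-s=2\nu$, relations \eqref{ab} give $k+1\ge k'\ge2\nu+1$. They also give $\cD_\nu(\lambda_k)=a(k')\ge1$, that is, $\lambda_k\ge\lambda_1^{(\nu)}$.

It remains to check that $\lambda_1^{(\nu)}\ge\nu^2/r_0^2$. Let $u\in\sH_\nu\cap H_0^1(\Omega)$ be extended by zero. Its Fourier series in the polar angle $\varphi$ contains only frequencies congruent to $\nu$ modulo $n$, and these have modulus at least $\nu$. Hence $r_0\|\nabla u\|\ge\|\partial_\varphi u\|\ge\nu\|u\|$.
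\end{proof}

\begin{remark}\label{R:limit}
The distribution described in Theorem~\ref{T:main}\,(i) does occur. For instance, if $\Omega$ is a union of $n$ disjoint sets permuted cyclically by the rotation, then all classes have the same spectrum. In this example \eqref{LW} follows from Friedlander's inequality for the $n$ pieces. For a general $\Omega$ our argument gives no information at such indices.
\end{remark}

\subsection{Tetrahedral and icosahedral symmetry}

Let $G$ be the group of rotations of a regular tetrahedron or icosahedron, so that $G\cong A_4$ or $G\cong A_5$. For a $G$-invariant set $\Omega$ denote by $\cD_G(\lambda)$ the number of linearly independent $G$-invariant Dirichlet eigenfunctions with eigenvalues at most $\lambda$.

\begin{theorem}\label{T:poly}
Let a bounded open set $\Omega\subset\R^3$ be $G$-invariant. If
\[
|G|\,\cD_G(\lambda)>\cD(\lambda),
\]
then $\cN(\lambda)\ge\cD(\lambda)+3$.
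\end{theorem}

\begin{proof}
Suppose that $\cN(\lambda)\le\cD(\lambda)+2$. Let $\mathcal E$ and $\mathcal F$ be the spectral subspaces of $A_D$ and $A_N$ in $L^2(\Omega)$ for $[0,\lambda]$. The orthogonal projection $\mathcal P$ onto $\mathcal F$ commutes with $G$. It is injective on $\mathcal E$, because $\|\nabla u\|^2>\lambda\|u\|^2$ for every nonzero $u\in H^1(\Omega)$ orthogonal to $\mathcal F$. Thus $\mathcal M=\mathcal F\ominus\mathcal P\mathcal E$ is a representation of $G$ of dimension at most $2$.

The irreducible representations of $A_4$ have dimensions $1,1,1,3$, and those of $A_5$ have dimensions $1,3,3,4,5$. So $\mathcal M$ is a sum of one-dimensional representations. In both groups the elements of order $2$ lie in the commutator subgroup. Hence they act trivially on $\mathcal M$.

Let $S$ be a subgroup of $G$ of prime order. It is generated by a rotation of order $2$, $3$ or $5$. Denote the corresponding counting functions by $\cD_j^S$ and $\cN_j^S$. We claim that
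\begin{equation}\label{share}
|S|\,\cD_0^S(\lambda)\le\cD(\lambda).
\end{equation}
For $|S|\ge3$ this follows from Proposition~\ref{P:equi}. If $|S|=2$, then $S$ acts trivially on $\mathcal M$, so $\cN_1^S(\lambda)=\cD_1^S(\lambda)$. Theorem~\ref{T:index} gives $\cD_0^S(\lambda)\le\cD_1^S(\lambda)$, which is \eqref{share}.

Let $\chi$ be the character of $G$ on $\mathcal E$. Every element of $G$ other than the identity lies in exactly one subgroup $S$ of prime order. Therefore, by \eqref{share},
\[
|G|\,\cD_G(\lambda)=\sum_{g\in G}\chi(g)
=\cD(\lambda)+\sum_S\bigl(|S|\,\cD_0^S(\lambda)-\cD(\lambda)\bigr)\le\cD(\lambda),
\]
contrary to the assumption.
\end{proof}

\begin{corollary}
The inequality $\mu_{k+3}\le\lambda_k$ holds for $k\le10$ if $\Omega$ has the rotational symmetry of a tetrahedron or of a cube, and for $k\le58$ if it has that of an icosahedron.
\end{corollary}

\begin{proof}
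The rotation group of a cube contains that of a tetrahedron. As in Proposition~\ref{P:elem}\,(iv), we have $\cD_G(\lambda_k)\ge1$. If $\mu_{k+3}>\lambda_k$, then Corollary~\ref{C:last} and Theorem~\ref{T:poly} give $k+1\ge\cD(\lambda_k)\ge|G|$.
\end{proof}

\section{Planar sets with a line of symmetry}\label{S:plane}

Let a bounded open set $\Omega\subset\R^2$ be invariant under $(x_1,x_2)\mapsto(-x_1,x_2)$. We mark the eigenvalues of the even and of the odd class by the superscripts $\mathrm{ev}$ and $\mathrm{odd}$, and put $\lambda_0^{\mathrm{odd}}=0$.

\begin{theorem}\label{T:plane}
For every $i\ge0$,
\[
\mu^{\mathrm{odd}}_{i+1}\le\max\bigl\{\lambda_i^{\mathrm{odd}},\,\lambda_{i+1}^{\mathrm{ev}}\bigr\}.
\]
\end{theorem}

\begin{proof}
In Sections~\ref{S:transfer} and \ref{S:neighbours} take the odd class for $\sH_j$ and the even class for $\sH_{j-1}$. Replace $p_3$ by $p_2$ and $p_+$ by $p_1$, and let $\xi'=\xi_1$, $t=\xi_2$, so that $X_l$ is scalar. The operator $p_2$ preserves parity, $p_1$ reverses it, and $|\wh{p_1g}|=\rho|\wh g|$ for $g\in H_0^1(\Omega)$. These are the only properties of the symmetry and of $p_3$, $p_+$ that were used. So the proofs of Theorem~\ref{T:index} and Corollary~\ref{C:inter} apply unchanged.
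\end{proof}

\begin{remark}
On the half $\Omega\cap\{x_1>0\}$ the values $\mu_i^{\mathrm{odd}}$ correspond to the Dirichlet condition on the line of symmetry and the Neumann condition on the rest of the boundary. For $\lambda_i^{\mathrm{ev}}$ the two conditions are interchanged. For convex domains, inequalities between mixed and Dirichlet eigenvalues were obtained in \cite{LR}, and the lowest eigenvalues of different mixed problems were compared in \cite{AR}.
\end{remark}

\end{document}
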